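\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bv}{B^k_{n,e}(V)}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

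\title{Good components of twisted Brill--Noether loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brill--Noether loci, Petri trace map, nodal curves}
\subjclass[2020]{14H60 (14H51)}

\begin{document}

\begin{abstract}
Given a bundle $V$ of rank $r$ over a curve $C$ of genus $g$, the stable bundles $E$ of rank $n$ and degree $e$ with $h^0(V\otimes E)\ge k$ form a twisted Brill--Noether locus. We ask when, for general $C$ and $V$, this locus has a generically smooth component of the expected dimension $\rho$. For each $n$, and all but finitely many pairs $(g,r)$, we give the complete answer for all degrees and all $k$. The condition is $\rho\ge0$, apart from explicit exceptions in which $h^0$ or $h^1$ is at most $n/r$. For arbitrary $g$ and $r$, we show that $\rho>11n^2$ suffices when $h^0$ and $h^1$ are at least $n$. Finally, we give examples showing that the finite set of excluded pairs must depend on $n$.
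\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Classical Brill--Noether theory studies the line bundles of given degree with at least $k$ sections over a smooth projective curve $C$ of genus $g\ge2$. If $C$ is general, these form a generically smooth locus of the expected dimension whenever that dimension is nonnegative.

There is a version of this problem involving two vector bundles. Write $U(n,e)$ for the moduli space of stable bundles of rank $n$ and degree $e$. A bundle $V$ of rank $r$ and degree $d$ determines the \textsl{twisted Brill--Noether locus}
\[ \bv \ = \ \{E\in U(n,e) : h^0(V\otimes E)\ge k\}, \]
with its determinantal scheme structure. For $V=\cO_C$ one obtains the usual higher rank locus $B^k_{n,e}$. We set
\[ \delta=re+nd,\qquad k'=k-\delta+rn(g-1),\qquad \rho=\rho^k_{n,e}(V)=n^2(g-1)+1-kk'. \]
Thus $\delta=\deg(V\otimes E)$, the number $k'$ is the value of $h^1(V\otimes E)$ when $h^0(V\otimes E)=k$, and $\rho$ is the expected dimension. In speaking of $\bv$ we assume that $k,k'\ge1$, as otherwise the locus is all of $U(n,e)$. A component will be called \textsl{good} if it is generically smooth of dimension $\rho$.

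Hitching, Hoff and Newstead \cite[Theorem 1.2]{HHN} proved that, for general $C$ and $V$, there is a good component if one can find integers $k_0$ and $e_0$ with
\begin{equation}\label{old}
\rho^{k_0}_{1,e_0}(V)\ge1,\qquad e\ge ne_0+1,\qquad k\le nk_0,
\end{equation}
and moreover $e\le n(e_0+1)$ and $d+re_0=r(g-2)+k_0$. They suggested that the last condition could be relaxed \cite[Remark 7.4]{HHN}. Even without it, \eqref{old} describes only part of the region $\rho\ge0$. Our aim is to reach the whole region.

We begin with a result valid for every genus and all ranks.

\begin{theorem}\label{every}
Let $C$ be a general curve of genus $g\ge2$, and let $V\in U(r,d)$ be general. Then $\bv$ has a good component in each of the following cases.
\begin{enumerate}
\item $k\ge n$, $k'\ge n$ and $\rho>11n^2$.
\item $k$ is a multiple of $n$ with $k\le n(g-1)$, and either $\rho\ge2$, or $\rho=1$ and $\gcd(n,e)=1$.
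\item There exist $k_0$ and $e_0$ satisfying \eqref{old}.
\end{enumerate}
\end{theorem}

Our main result is a necessary and sufficient condition. Serre duality identifies $\bv$ with $B^{k'}_{n,-e}(K_C\otimes V^*)$, so nothing is lost by assuming that $k\le k'$.

\begin{theorem}\label{main}
For each $n\ge1$ there is a constant $c(n)$ with the following property. Suppose that $g\ge2$ and $\max\{g,r\}\ge c(n)$. Let $d$, $e$, $k$ be any integers with $1\le k\le k'$. Then, for a general curve $C$ of genus $g$ and general $V\in U(r,d)$, the locus $\bv$ has a good component if and only if one of the following holds.
\begin{enumerate}
\item $rk>n$ and $\rho\ge0$.
\item $rk=n$ and $\rho\ge0$, the case $\delta=k>r$ being excluded.
\item $rk<n$ and $\delta>0$.
\end{enumerate}
\end{theorem}

The constant does not depend on $k$ or on the degrees. For example, taking $r=1$, we find that on a general curve of genus $g\ge c(n)$ every $B^k_{n,e}$ with $k,k'>n$ and $\rho\ge0$ has a good component.

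It is natural to hope that (1) is sufficient with no condition on $g$ and $r$. This is false: for every pair $(g,r)\ne(2,1)$ there are empty loci satisfying (1), with $n$ and $\rho$ large (Proposition \ref{empty}). So $c(n)$ necessarily tends to infinity. We do not give an explicit value for it, and we make no claim about the other components of $\bv$.

After reviewing earlier work in \S\ref{back}, we set up in \S\ref{prelim} a gluing construction on curves with two components, where the Brill--Noether condition is linear in the gluing matrices. In \S\ref{allgenus} we combine it with an interpolation lemma to prove Theorem \ref{every}. The central step is in \S\ref{lowering}. There we attach a chain of rational curves to $C$ so as to lower $\rho$ by a fixed amount while keeping the Petri trace map injective. The required transversality comes from showing that the transfer matrices of the rational curves generate a full group of $1$-jets. Theorem \ref{main} is proved in \S\ref{smoothness}, and the examples are given in \S\ref{examples}.

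\subsection*{Notation} The ground field $\K$ is algebraically closed, of characteristic zero. From \S\ref{prelim} on, curves are connected, projective and nodal, with smooth components, and $K_C$ is the dualising sheaf. We write $E|_p$ for the fibre of a bundle and $\mu(E)$ for its slope.

\section{Background}\label{back}

For $n=1$, the existence of a good component when $\rho\ge0$ follows from the nonemptiness theorem of Ghione and Lazarsfeld \cite{Gh,Laz} and the Petri theorem of Teixidor i Bigas \cite{T14}. The case $k=1$ is closely tied to the study of subbundles; see \cite{RT}. For arbitrary $n$ and $k$, the closest result to ours is the theorem of \cite{HHN} quoted above. Brambila-Paz and Newstead \cite{BN1,BN2} have since constructed many nonempty twisted loci, with emphasis on negative expected dimension.

More is known for $r=1$. The range \eqref{old} is then essentially that of Teixidor i Bigas \cite{T91} and Mercat \cite{Me1}, and generic smoothness in such a range is due to Castorena, L\'opez Mart\'in and Teixidor i Bigas \cite{CLT}. For $n=2$ and $k,k'\ge2$ they need only $\rho\ge1$ in odd degree and $\rho\ge5$ in even degree. See also \cite{FO} for $n=2$ and $k=4$, and \cite{BN2} and its references for $k=n+1$. Cases (2) and (3) of Theorem \ref{main} are twisted analogues, in large genus, of results of \cite{BGN}, and our treatment of them by extensions is modelled on that paper.

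Some of our methods also have well known ancestors. Attaching rational normal curves to obtain injective Petri maps goes back to Sernesi \cite{Se}, and degenerations of restricted tangent bundles were studied by Larson \cite{Lar}. Curves with two components meeting in many points were used in rank one by Caporaso \cite{Ca}.

We shall use the following facts, the first due to Hirschowitz (see \cite[Theorem 1.2]{RT}) and the second to Lange \cite{La}.

\begin{theorem}\label{HL}
Let $C$ be a smooth curve of genus $g\ge2$.
\begin{enumerate}
\item For a general pair $(V,E)\in U(r,d)\times U(n,e)$, at least one of $H^0(V\otimes E)$ and $H^1(V\otimes E)$ is zero.
\item If $V\in U(r,d)$ is general, every subsheaf $I$ of rank $i>0$ satisfies $\mu(V)-\mu(I)\ge(r-i)(g-1)/r$.
\end{enumerate}
\end{theorem}

We also use Atiyah's description of bundles over an elliptic curve \cite{At}. In particular, a semistable bundle of positive slope has no $H^1$, and is generated if its slope exceeds $1$. If $\cE$ is stable of slope greater than $1$, then the kernel of $H^0(\cE)\otimes\cO\to\cE$ is stable. Indeed, up to shift it is the image of $\cE$ under the twist autoequivalence defined by $\cO$ \cite{ST}, and simple bundles over an elliptic curve are stable.

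\section{Preliminaries on bundles over nodal curves}\label{prelim}

\subsection{The Petri trace map}

A \textsl{triple} $(C,V,E)$ consists of a curve and bundles of ranks $r$ and $n$ over it. We write
\[ \Lambda=H^0(V\otimes E),\qquad \Lambda'=H^0(K_C\otimes V^*\otimes E^*). \]
The \textsl{type} of the triple is $(g,k,k')$, where $g$ is the arithmetic genus, $k=\dim\Lambda$ and $k'=\dim\Lambda'$. Here we allow $k$ or $k'$ to vanish. Its \textsl{Brill--Noether number} is $n^2(g-1)+1-kk'$. The \textsl{dual triple} $(C,K_C\otimes V^*,E^*)$ has type $(g,k',k)$.

\begin{definition}
A triple is \textsl{regular} if the Petri trace map
\[ P_E\colon\Lambda\otimes\Lambda'\to H^0(K_C\otimes\End E), \]
obtained by contracting $V$ with $V^*$, is injective. It is \textsl{good} if, in addition, $C$ is smooth and $E$ is stable.
\end{definition}

Both properties pass to the dual triple. No stability is required of $V$.

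\begin{lemma}\label{deform}
Let $(C,V,E)$ be regular of type $(g,k,k')$ with $g\ge2$, and let $0\le j\le\min\{k,k'\}$. Then it is a limit of regular triples of type $(g,k-j,k'-j)$ in which the curve is smooth and general and the bundle of rank $r$ is general.
\end{lemma}

\begin{proof}
Deformations of nodal curves, and of bundles over them, are unobstructed. So there is a smooth morphism $S'\to S$ of smooth varieties carrying versal deformations of $(C,V,E)$ and $(C,V)$ respectively. Near the origin of $S'$, the cohomology of the tensor product is computed by a $k'\times k$ matrix of functions vanishing at the origin. Its derivative along the fibre of $S'\to S$ is given by the cup product $H^1(\End E)\to\Hom(\Lambda,\Lambda'^*)$, which is the transpose of $P_E$. After shrinking $S'$, therefore, the map $S'\to S\times\Hom(\K^k,\K^{k'})$ is smooth. The inverse image of the locus of matrices of rank $j$ is smooth over $S$, has the origin in its closure, and consists of regular triples.
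\end{proof}

For $j=0$ we obtain a family over a smooth base, containing the given triple, in which $\Lambda$ and $\Lambda'$ form vector bundles. We call its general member a \textsl{smoothing}.

\begin{corollary}\label{criterion}
Suppose that for some $j\ge0$ there is a good triple of type $(g,k+j,k'+j)$ with $\deg E\equiv e\bmod n$. Then $\bv$ has a good component for general $C$ and $V\in U(r,d)$. Conversely, a general point of a good component of $\bv$ gives a good triple of type $(g,k,k')$.
\end{corollary}

\begin{proof}
Replacing $(V,E)$ by $(V\otimes L,E\otimes L^{-1})$, we may assume that $\deg E=e$, and then $\deg V=d$ by Riemann--Roch. The tangent space to $\bv$ at $E$ is the annihilator of the image of $P_E$ if $h^0(V\otimes E)=k$, and is all of $H^1(\End E)$ if $h^0(V\otimes E)>k$; compare \cite[\S3]{HHN}. Both statements now follow, using Lemma \ref{deform} and the openness of stability.
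\end{proof}

The next lemma is a standard criterion of the kind given in \cite{T95}.

\begin{lemma}\label{stable}
Let $(C,V,E)$ be regular, with $E$ semistable on each component. A smoothing is good in either of the following cases.
\begin{enumerate}
\item $E$ is stable on some component.
\item $C$ has two components, and no proper nonzero subbundle of $E$ has the same slope as $E$ on both.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise a limit of destabilising subbundles gives a subsheaf $E_1\subset E$ with the same rank $n_1$ on all components, where $0<n_1<n$ and $\chi(E_1)/n_1\ge\chi(E)/n$. An ordering of the components $C_i$ gives a filtration of $E$ with quotients $E|_{C_i}(-Q_i)$, where $Q_i$ is the intersection of $C_i$ with the earlier components. The induced quotients of $E_1$ have rank $n_1$. By semistability and the inequality for $\chi(E_1)$, they must be subbundles of the $E|_{C_i}(-Q_i)$ of the same slope. This is impossible in case (1). In case (2), using both orderings, we see that the images of $E_1$ on the two components are subbundles of the same slope as $E$. At a node $q$, both have as fibre the image of $E_1$ in $E|_q$. So they glue, contrary to the hypothesis.
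\end{proof}

\subsection{Gluing}

Let $V$ and $W$ be bundles of rank $r$ over curves $C$ and $Y$. Consider subspaces $\Pi_1\subseteq H^0(V\otimes E)$ and $\Pi_2\subseteq H^0(W\otimes G)$, where $E$ and $G$ are any bundles. Smooth points $p\in C$ and $q\in Y$, together with a bilinear form $A$ on $V|_p\times W|_q$, define a \textsl{contraction}
\[ \Pi_1\otimes\Pi_2\to E|_p\otimes G|_q . \]
Let $\nu(\Pi_1,\Pi_2)$ be the least number of contractions whose common kernel is zero. This number is upper semicontinuous in families. If $C$ and $Y$ are irreducible, it is attained by general contractions. Moreover:
\begin{itemize}
\item[(a)] $\nu(\Pi_1,\Pi_2)\le\dim\Pi_1\cdot\dim\Pi_2$, since each nonzero tensor survives some contraction.
\item[(b)] If $\Pi_1^0$ and $\overline\Pi_1$ are the kernel and image of the restriction of $\Pi_1$ to a subcurve, then $\nu(\Pi_1,\Pi_2)\le\nu(\Pi_1^0,\Pi_2)+\nu(\overline\Pi_1,\Pi_2)$.
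\item[(c)] $\nu$ is unchanged on replacing $(E,\Pi_1)$ by $(E^{\oplus m},\Pi_1^{\oplus m})$, and likewise for $(G,\Pi_2)$.
\end{itemize}

\begin{proposition}\label{glue}
Let $(C,V,E)$ and $(Y,W,G)$ be triples over smooth curves. Suppose that the first is regular and that $H^1(W\otimes G)=0$. Put $\Pi=H^0(W\otimes G)$, and let $N\ge\nu(\Lambda,\Pi)$. Let $\beta$ be a bilinear form on $\Lambda\times\Pi$, with kernels $\Lambda_\beta\subseteq\Lambda$ and $\Pi_\beta\subseteq\Pi$. Then there is a regular triple over a curve $C\cup Y$ of genus $g(C)+g(Y)+N$ which restricts to $(V,E)$ on $C$, and whose dual restricts to $(W,G)$ on $Y$. Restriction to $C$ and to $Y$ gives respectively an isomorphism $\Lambda_\new\cong\Lambda_\beta$ and an exact sequence
\[ 0\to\Lambda'\to\Lambda'_\new\to\Pi_\beta\to0 . \]
\end{proposition}

\begin{proof}
Take $N+1$ general contractions $c_l$, given by $(p_l,q_l,A_l)$. Consider the affine space of tuples $(B_l)$, with $B_l$ a bilinear form on $E|_{p_l}\times G|_{q_l}$, such that
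\begin{equation}\label{linear}
\textstyle\sum_l B_l\circ c_l=\beta .
\end{equation}
Any $N$ of the $c_l$ have zero common kernel. Hence \eqref{linear} can be solved with any one $B_l$ prescribed, and in a general solution all the $B_l$ are nondegenerate.

Identify $p_l$ with $q_l$, and put $Q=\sum q_l$. Extend $V$ and $E$ over $Y$ by $K_Y(Q)\otimes W^*$ and $G^*$, gluing by means of the residue at $q_l$ and the forms $A_l$ and $B_l$. The bundle $V\otimes E|_Y(-Q)$ has $H^0=0$ and $H^1=\Pi^*$, and the coboundary map $\Lambda\to\Pi^*$ is, up to sign, the left side of \eqref{linear}. This gives the description of $\Lambda_\new$ and, dually, that of $\Lambda'_\new$.

Let $\xi\in\Lambda_\beta\otimes\Lambda'_\new$ have Petri trace zero. The value of this trace at the $l$th node is obtained by applying $c_l$ to the image of $\xi$ in $\Lambda\otimes\Pi$. So that image is zero, and $\xi\in\Lambda_\beta\otimes\Lambda'$. As $(C,V,E)$ is regular, $\xi=0$.
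\end{proof}

Fix a map $f\colon\PP^1\to\PP^1$ of degree $r$. For $b\ge0$, set
\[ W_b=f_*\cO(b-1),\qquad \nu_b(\Pi_1)=\nu\bigl(\Pi_1,H^0(W_b)\bigr). \]
Then $h^0(W_b)=b$, $h^1(W_b)=0$ and $W_{rb}\cong\cO(b-1)^{\oplus r}$.

\begin{corollary}\label{strip}
Suppose we are given a good triple of type $(g,k,k')$ with $g\ge2$, integers $b,c\ge0$, and $N\ge\nu_b(\Lambda)$. Then there is a good triple of type $(g+N,k,k'+nb)$, with the same value of $\deg E$, such that
\[ \nu_c(\Lambda_\new)\le\nu_c(\Lambda)\quad\text{and}\quad\nu_c(\Lambda'_\new)\le\nu_c(\Lambda')+bc . \]
In particular, taking $b=0$, one can raise the genus arbitrarily without changing $k$ and $k'$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{glue} with $(Y,W,G)=(\PP^1,W_b,\cO^{\oplus n})$ and $\beta=0$, and take a smoothing. This is good by Lemma \ref{stable}(1), and the inequalities follow from (a)--(c).
\end{proof}

\section{Good components in every genus}\label{allgenus}

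We need an interpolation statement. Its proof alternates Hirschowitz's m\'ethode d'Horace with the dual span construction.

\begin{lemma}\label{interp}
Let $\cE$ be a semistable bundle of slope at least $1$ over an elliptic curve $X$. For all $b,N\ge0$ and general points $(p_l,q_l)\in X\times\PP^1$, the evaluation map
\[ H^0(\cE)\otimes H^0(\cO_{\PP^1}(b-1))\to\textstyle\bigoplus_{l=1}^N\cE|_{p_l} \]
has maximal rank.
\end{lemma}

\begin{proof}
The ratio of the two dimensions is the same for $\cE$ as for its Jordan--H\"older factors, so we may assume that $\cE$ is stable. We use induction on $\rk\cE+\deg\cE$. If $\mu(\cE)=1$, then $\cE$ is a line bundle and the claim is clear. Otherwise $\cE$ is generated, so the map is surjective for $b\ge N$.

Suppose that $\mu(\cE)\ge2$ and $b<N$. Specialise $p_1,\dots,p_b$ to one point $p$. Evaluation at the first $b$ points is then surjective, with kernel $H^0(\cE(-p))\otimes H^0(\cO(b-1))$. We conclude by induction.

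Suppose that $1<\mu(\cE)<2$. Let $M$ be the kernel of $H^0(\cE)\otimes\cO_X\to\cE$. Then $M^*$ is stable, with the same degree as $\cE$ and smaller rank, and $H^0(M^*)=H^0(\cE)^*$. Let $\cG(\cE)\subseteq H^0(\cE)\otimes\cO_{\PP^1}$ be the sheaf of sections whose value at $q_l$ lies in $M|_{p_l}$ for all $l$. Our map has kernel $H^0(\cG(\cE)(b-1))$ and cokernel $H^1(\cG(\cE)(b-1))$. So it has maximal rank for all $b$ if and only if the degrees of the line bundle summands of $\cG(\cE)$ differ by at most $1$. Since $\cG(M^*)\cong\cG(\cE)^*(-\sum q_l)$, we again conclude by induction.
\end{proof}

Let $\phi\colon X\to C$ be an isogeny of degree $r$ between elliptic curves. Let $E$ be a bundle of rank $n$ over $C$ which is a direct sum of pairwise nonisomorphic stable bundles of equal slope; these exist in every degree. For a line bundle $L$ over $X$, put
\begin{equation}\label{elliptic}
V=\phi_*L,\qquad \cE=L\otimes\phi^*E .
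\end{equation}
Then $\cE$ is semistable and $H^i(V\otimes E)=H^i(\cE)$. By choice of $L$, the degree $h$ of $\cE$ can be any positive integer congruent to $r\deg E$ modulo $n$. The triple $(C,V,E)$ then has type $(1,h,0)$ and is trivially regular.

A point of $X$ defines a linear functional on a fibre of $\phi_*L$, and similarly for any direct image of a line bundle. Taking for $A$ a product of two such functionals, we see that the evaluations in Lemma \ref{interp} are contractions. Hence, if $\cE_1\subseteq\cE$ is a semistable subsheaf of rank $n$ and degree $a>0$, then
\begin{equation}\label{nubound}
\nu_b\bigl(H^0(\cE_1)\bigr)\le\lceil b\max\{a,n\}/n\rceil .
\end{equation}
For $a<n$ this holds because $H^0(\cE_1)$ injects into a single fibre.

\begin{lemma}\label{ellstable}
In Proposition \ref{glue}, let $(C,V,E)$ be as in \eqref{elliptic} and let $G$ be trivial. Suppose that $\gcd(n,\deg E)=1$ or $nN>h\cdot h^0(W)$. Then, for a general solution of \eqref{linear}, a smoothing is good.
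\end{lemma}

\begin{proof}
The coprime case follows from Lemma \ref{stable}(1). For the other we use Lemma \ref{stable}(2). The subbundles to be considered are the finitely many partial sums $E_1$ over $C$, and the constant subbundles over $Y$. If $E_1$ has rank $n_1$ with $0<n_1<n$ and glues to a constant subbundle, then the map $\bigoplus_lE_1|_{p_l}\to\K^n$ given by the $B_l$ has rank $n_1$. Without affecting \eqref{linear}, we may add to each of the $n$ components of this map any functional vanishing on the image of $H^0(V\otimes E_1)\otimes H^0(W)$. These functionals form a space of dimension at least
\[ n_1(N+1)-n_1h\cdot h^0(W)/n \ > \ n_1 . \]
So for a general solution the rank exceeds $n_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
We construct good triples and apply Corollary \ref{criterion}.

(1) Write $k=a+ni$ and $k'=a'+nj$ with $n\le a,a'<2n$. By duality we may assume that $a\le a'$. Put $m=3n-a'$ and $h=a+m$, so that $m>n$, $h\le3n$ and $h\equiv re\bmod n$. Take $(C,V,E)$ as in \eqref{elliptic}, with $\deg E=e$ and this value of $h$. Over a second copy $Y$ of $C$, take $G$ trivial and $W=\phi_*L'$ with $\deg L'=3$. Then $\Pi=H^0(\cE')$, where $\cE'=L'^{\oplus n}$. Sections of $\cE$ and of $\cE'$ are determined by their values at three general points, so $\nu(\Lambda,\Pi)\le9$.

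Let $\cE_1$ and $\cE_1'$ be semistable of rank $n$ and degrees $a$ and $a'$. The bundles $\cE_1^*\otimes\cE$ and $\cE_1'^*\otimes\cE'$ are semistable of slope $m/n>1$, hence generated. So there are injections $\cE_1\to\cE$ and $\cE_1'\to\cE'$. The subspaces $H^0(\cE_1)\subset\Lambda$ and $H^0(\cE'_1)\subset\Pi$ both have codimension $m$, and we choose $\beta$ with these kernels. Proposition \ref{glue} and Lemma \ref{ellstable}, with $N=10$, give a good triple of type $(12,a,a')$. By \eqref{nubound}, it satisfies $\nu_j(\Lambda)\le\lceil aj/n\rceil$ and $\nu_i(\Lambda')\le\lceil a'i/n\rceil$.

Apply Corollary \ref{strip} with $(b,c)=(j,i)$, and then apply it to the dual triple with $b=i$. We obtain a good triple of type $(g_1,k,k')$, where
\[ g_1=12+\left\lceil\frac{aj}n\right\rceil+\left\lceil\frac{a'i}n\right\rceil+ij \ < \ 14+\frac{kk'-aa'}{n^2} \ \le \ g+1 . \]
The last inequality holds since $kk'\le n^2(g-12)$ and $aa'\ge n^2$. It remains only to raise the genus to $g$.

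(2) Put $b=k/n$. Take $(C,V,E)$ as in \eqref{elliptic}, with $\deg E=-e$ and $h=k'$. By \eqref{nubound} and the hypotheses, $\nu_b(\Lambda)\le g-1$. Glue to $(\PP^1,W_b,\cO^{\oplus n})$ with $N=g-1$ and $\beta=0$. The inequality $nN>hb$ is equivalent to $\rho\ge2$. So Lemma \ref{ellstable} gives a good triple of type $(g,k',k)$, and we take its dual.

(3) By Corollary \ref{criterion} we may assume that $k=nk_0$. Put $k_0'=k_0-d-re_0+r(g-1)$. Then $k_0k_0'\le g-1$ and $1\le k'=nk_0'-r(e-ne_0)<nk_0'$. Thus $k\le n(g-1)$ and $\rho\ge2$, and (2) applies.
\end{proof}

\section{Lowering the Brill--Noether number}\label{lowering}

In this section we consider triples with $rk>n$. We write
\[ F=V^*,\qquad \UU=\Lambda\otimes\K^r,\qquad u=rk,\qquad D=n(u-n). \]
Thus $D$ is the dimension of the Grassmannian $\Gr$ of $n$-dimensional quotients of $\UU$.

\subsection{Flexible triples}

A \textsl{marking} is a smooth point $p\in C$ with an isomorphism $A\colon\K^r\to F|_p$. By evaluation, it gives a linear map $x\colon\UU\to E|_p$. A \textsl{configuration} consists of $u$ markings at distinct points, with maps $x_1,\dots,x_u$, and distinct scalars $q_1,\dots,q_u$. It is \textsl{balanced} if the map
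\begin{equation}\label{balanced}
\{v\in\UU[y]:\deg v<n\}\to\textstyle\bigoplus_jE|_{p_j},\qquad v\mapsto\bigl(x_jv(q_j)\bigr)_j,
\end{equation}
between spaces of dimension $nu$, is bijective.

We also call a space of sections $\Pi$ \textsl{balanced} if $\nu_{rn}(\Pi)\le r\dim\Pi$. As $W_{rn}\cong\cO(n-1)^{\oplus r}$, the space $\Lambda$ is balanced exactly when a balanced configuration exists. If $C$ is smooth, a general configuration is then balanced.

\begin{lemma}\label{transfer}
Let $R$ be a local Artin $\K$-algebra, and let $x_j\colon\UU\otimes R\to R^n$ lift the maps of a balanced configuration. There is a unique monic polynomial $\Gamma(y)$ of degree $n$, with coefficients in $\End_R(\UU\otimes R)$, such that $x_j\Gamma(q_j)=0$ for all $j$. Moreover,
\[ \det\Gamma=\prod_j(y-q_j)^n,\qquad \Gamma^{-1}=\sum_j\frac{\iota_jx_j}{y-q_j},\qquad \frac{d\Gamma}{dy}\,\Gamma^{-1}=\sum_j\frac{\pi_j}{y-q_j}, \]
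where $\iota_j\colon R^n\to\UU\otimes R$ is linear and $\pi_j$ is an idempotent with kernel $\Ker x_j$.
\end{lemma}

\begin{proof}
The map \eqref{balanced} remains bijective over $R$. This gives existence and uniqueness, and shows that $x_j$ is surjective. Fix $j$, and choose a basis in which $x_j$ is the projection to the first $n$ coordinates. Then $\Gamma=\operatorname{diag}((y-q_j)I_n,I_{u-n})\,Z$ for a polynomial matrix $Z$. So the monic polynomial $\det\Gamma$, of degree $nu$, is divisible by each $(y-q_j)^n$. This gives the first formula and shows that $Z(q_j)$ is invertible. Hence $\Gamma^{-1}$ has a simple pole at $q_j$, with residue $\iota_jx_j$, where $\iota_j$ consists of the first $n$ columns of $Z(q_j)^{-1}$.

Both $\Gamma^{-1}$ and $\Gamma'\Gamma^{-1}$ vanish at infinity, so the other formulas hold with $\pi_j=\Gamma'(q_j)\iota_jx_j$. Finally $x_j\Gamma'(q_j)=x_jZ(q_j)$, whence $x_j\pi_j=x_j$. The claims about $\pi_j$ follow.
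\end{proof}

To make our bounds independent of $r$, we shall keep track of the following property.
\begin{itemize}
\item[$(\Theta)$] There is a bundle $V_\Theta$ of rank $n$ with $H^0(V_\Theta\otimes E)=H^1(V_\Theta\otimes E)=0$.
\end{itemize}
This passes to smoothings and to dual triples. It also persists when we attach, along a divisor $Q$, a curve $Y\cong\PP^1$ on which $E$ is a twist of the trivial bundle. To see this, extend $V_\Theta$ so that $V_\Theta\otimes E|_Y(-Q)$ is a sum of copies of $\cO(-1)$. In particular, Corollary \ref{strip} preserves $(\Theta)$.

\begin{definition}
A good triple is \textsl{flexible} if
\begin{itemize}
\item[(i)] it satisfies $(\Theta)$, and $\Lambda$ and $\Lambda'$ are balanced;
\item[(ii)] the evaluation map $\Lambda\otimes F\to E$ is surjective;
\item[(iii)] the idempotents $\pi_j$ of the balanced configurations span $\End\UU$.
\end{itemize}
\end{definition}

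Conditions (i)--(iii) make sense over nodal curves and pass to smoothings.

\begin{proposition}\label{seed}
Suppose that $rk>n$, $rk'>n$ and $k-k'\equiv re\bmod n$. For every sufficiently large $g$, there is a flexible triple of type $(g,k,k')$ with $\deg E=e$.
\end{proposition}

\begin{proof}
We first observe that \eqref{balanced} is bijective for general linear maps $x_j$. Indeed, it is so if $x_j$ is the projection of $\K^u$ to the coordinates $j+1,\dots,j+n$ modulo $u$, since each coordinate of $v$ is then evaluated at $n$ points. Also, as $0<n<u$, the conjugates of an idempotent of rank $n$ span $\End\UU$. Considering translates of this example under $\mathrm{GL}(\UU)$, we see that the idempotents obtained from $u^2$ general systems of linear maps span $\End\UU$.

Let $C$ be smooth of genus $2$, and let $E\in U(n,e)$ be general. By Theorem \ref{HL}(1), property $(\Theta)$ holds. For large $b$, choose a stable bundle $V$ of rank $r$ with $\chi(V\otimes E)=k-k'+brn$. Then $H^1(V\otimes E)=0$. Put $H=H^0(V\otimes E)$, and
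\[ (Y,W,G)=(\PP^1,\cO(b-1)^{\oplus r},\cO^{\oplus n}),\qquad\Pi=H^0(W\otimes G). \]
If $b$ is large enough, sections in $H$ and in $\Pi$ can take arbitrary values at any $u^3+rk'$ points. By the observation above, general subspaces $\Lambda_0\subset H$ and $\Pi_0\subset\Pi$ of dimensions $k$ and $k'$ are balanced, and $\Lambda_0$ satisfies (iii). The nonsurjective maps $\K^u\to\K^n$ have codimension $u-n+1\ge2$, so $\Lambda_0\otimes F\to E$ is surjective over $C$.

The two subspaces have the same codimension. Choose $\beta$ with these kernels, and apply Proposition \ref{glue} with any $N\ge(b+1)rn\dim H$. We obtain a regular triple of type $(N+2,k,k')$ satisfying (i) and (iii).

It remains to check (ii) at points $y\in Y\setminus Q$. Put $\Pi_y=H^0(W(y)\otimes G)$. By the choice of $N$, the general contractions $c_l$ have zero common kernel on $H\otimes\Pi_y$. This holds for all $y$ at once, because the line bundles $\cO(y)$ are isomorphic. So, as $(B_l)$ runs through the solutions of \eqref{linear}, the form $\sum B_l\circ c_l$ runs through all extensions of $\beta$ to $H\times\Pi_y$. The induced map
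\[ \Lambda_0\to(\Pi_y/\Pi)^*=(V\otimes E)|_y \]
is therefore arbitrary. By the residue theorem it is, up to sign, evaluation at $y$. Hence the solutions for which (ii) fails at $y$ have codimension at least $2$, and a general solution satisfies (ii) everywhere. A smoothing is flexible by Lemma \ref{stable}(1).
\end{proof}

\subsection{The construction}

\begin{proposition}\label{handle}
Suppose that there is a flexible triple of type $(g,k,k')$, with $g\ge2$ and Brill--Noether number $\rho\ge D$. Then for some $m$ there is a flexible triple of type
\[ (g+2mu+1,\ k,\ k'+2mrn^2+rn), \]
with the same value of $\deg E$ modulo $n$. Its Brill--Noether number is $\rho-D$.
\end{proposition}

\begin{proof}
For any triple satisfying (ii), let $M$ be the kernel of $\Lambda\otimes F\to E$, and put $T=M^*\otimes E$. Then
\begin{equation}\label{obstruction}
H^1(T)^*=H^0(K_C\otimes E^*\otimes M)=\Ker P_E,\qquad \chi(T)=\rho+k^2-1 .
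\end{equation}
The space $H^0(T)$ parametrises first order deformations of the quotient $E$. The natural map $\End\Lambda\to H^0(T)$ kills the scalars. So for the given triple we can choose a subspace $\cT\subseteq H^0(T)$ of dimension $D$ which meets the image of $\End\Lambda$ only in zero.

Let $R=\K\oplus\cT^*$, with $\cT^*$ an ideal of square zero. Then $\cT$ defines a deformation of the quotient over $R$, so each marking gives a point $\tilde x\in\Gr(R)$. We regard $\Gr(R)$ as the $\K$-variety of pairs $(z,\alpha)$, where $z\in\Gr$ and $\alpha\colon\cT\to T_z\Gr$ is linear. It is homogeneous under the algebraic $\K$-group $\mathsf G=\mathrm{PGL}(\UU\otimes R)$, acting by $\gamma\cdot\tilde x=\tilde x\circ\gamma^{-1}$.

\smallskip
\noindent\textit{Step 1. The transfer matrices generate $\mathsf G$.}
Let $\cP$ be the irreducible variety of pairs consisting of a balanced configuration and a point $y\in\PP^1\setminus\{q_1,\dots,q_u\}$. Applying Lemma \ref{transfer} over $R$, we obtain $\tilde\Gamma$ and $\tilde\pi_j$, and a morphism $\theta\colon\cP\to\mathsf G$ with value $\tilde\Gamma(y)$. For $y=\infty$ this value is the identity. The closures of the products $\theta(\cP)\cdots\theta(\cP)$ thus form an increasing sequence of irreducible sets. After some number $m_0$ of factors it stabilises at a closed submonoid of $\mathsf G$, which is necessarily a subgroup. We claim that this subgroup is $\mathsf G$.

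Let $\fs=\mathfrak{pgl}(\UU)$, and let $\fh\subseteq\fs\otimes R$ be the Lie algebra of the subgroup. It contains $\sum\tilde\pi_j/(y-q_j)$ for all $y$, and hence each $\tilde\pi_j$. By (iii), $\fh$ surjects onto $\fs$. Its intersection with $\fs\otimes\cT^*$ is therefore an $\fs$-submodule. As $\fs$ is simple, this intersection is $\fs\otimes\mathcal N$ for a subspace $\mathcal N\subseteq\cT^*$.

Suppose that $\mathcal N$ annihilates some nonzero $\tau\in\cT$. Under the map $R\to\K[\varepsilon]$ defined by $\tau$, the image of $\fh$ is the graph of a derivation of $\fs$. This derivation is inner. So there is a single $a\in\End\UU$ such that, for all balanced configurations, $\tilde\pi_j$ maps to $(1+\varepsilon a)\pi_j(1-\varepsilon a)$. (A priori this holds modulo scalars, but both sides have trace $n$.) Comparing kernels, we find that
\[ \tau(p)\ \text{ is the image in $T|_p$ of }\ (1\otimes A)\,a\,(1\otimes A)^{-1} \]
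for a general marking $(p,A)$, and hence for every marking. The elements $a$ with this property form a nonempty affine subspace of $\End\UU$, invariant under conjugation by $\mathrm{GL}_r$. By complete reducibility it contains a fixed point, that is, an element of $\End\Lambda$. This contradicts the choice of $\cT$. So $\fh=\fs\otimes R$, which proves the claim.

\smallskip
\noindent\textit{Step 2. Rational curves in $\Gr$.}
Given a balanced configuration, call a quotient $z\colon\UU\to\K^n$ \textsl{admissible} if all the $z\iota_j$ are invertible. Consider
\begin{equation}\label{sigma}
\sigma(y)=\textstyle\prod_j(y-q_j)\cdot z\,\Gamma(y)^{-1}.
\end{equation}
This is a polynomial of degree $u-n$ with leading coefficient $z$, and $\sigma(q_j)$ is a nonzero multiple of $z\iota_jx_j$. So if $z$ is admissible, $\sigma$ is a surjection $\UU\otimes\cO_{\PP^1}\to\cO(u-n)^{\oplus n}$. Its kernel is $\Gamma\cdot\Ker z\cong\cO(-n)^{\oplus(u-n)}$. The corresponding map $\PP^1\to\Gr$ sends $q_j$ to $x_j$, sends $\infty$ to $z$, and sends any other point $y$ to $\Gamma(y)\cdot z$. The same holds over $R$.

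We claim that the map $z$ of a general marking is admissible for a general configuration. Suppose that $wz\iota_j=0$ for a nonzero functional $w$ on $\K^n$. For $v=v_{n-1}y^{n-1}+\dots+v_0$, the residue theorem applied to $wz\Gamma^{-1}v\,dy$ gives
\[ \textstyle\sum_{i\ne j}wz\iota_i\,x_iv(q_i)=w\,zv_{n-1}. \]
So the configuration obtained on replacing $(x_j,q_j)$ by $(z,\infty)$ is not balanced. But after a general change of coordinate on $\PP^1$ this is a general configuration, a contradiction.

\smallskip
\noindent\textit{Step 3. Choice of two chains.}
Put $m=2m_0+1$. A \textsl{chain} consists of an initial marking, with point $\tilde z_0\in\Gr(R)$, and $m$ elements of $\cP$, with points $y_1,\dots,y_m\in\PP^1$ and images $\theta_1,\dots,\theta_m\in\mathsf G$. Set $\tilde z_i=\theta_i\cdot\tilde z_{i-1}$, and let $z_i\in\Gr$ be its reduction. The chains form an irreducible variety $\Omega$. In a general chain, $z_{i-1}$ is admissible for the $i$th configuration for every $i$. This follows from Step 2 on specialising all the $y_i$ to $\infty$.

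A chain involves $mu+1$ marked points of $C$. If $p$ is any one of them, the map $(\tilde z_m,p)\colon\Omega\to\Gr(R)\times C$ is dominant. Indeed, after fixing the initial marking and any one factor $\cP$, we still have $m_0$ consecutive factors free, and Step 1 applies. Shrink $\Omega$ so that all these maps are smooth, the marked points are distinct, the $y_i$ are finite and the admissibility conditions hold.

The image of $\tilde z_m$ is now a nonempty open subset of $\Gr(R)$. As $\dim\cT=\dim\Gr$, it contains points $(z,\alpha)$ and $(z,\alpha')$ such that
\begin{equation}\label{difference}
\alpha-\alpha'\colon\cT\to T_z\Gr\quad\text{is an isomorphism.}
\end{equation}
Choose a chain ending at $(z,\alpha)$, and a general chain ending at $(z,\alpha')$. Each function $p$ is smooth on the fibres of $\tilde z_m$, so the two chains have no marked point in common.

\smallskip
\noindent\textit{Step 4. The new triple.}
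For each of the two chains, attach copies $Y_1,\dots,Y_m$ of $\PP^1$ to $C$ as follows. The points $q_j\in Y_i$ are glued to the marked points of the $i$th configuration. The point $\infty\in Y_i$ is glued to $y_{i-1}\in Y_{i-1}$, or to the initial marked point if $i=1$. Call the resulting curve $C_1$, and let $C_2$ be obtained from it by identifying the two end points $y_m$.

Extend $F$ by the trivial bundle on the new components, gluing by the markings along $C$ and by the identity elsewhere. Over $Y_i$, take the quotient \eqref{sigma} with $z=z_{i-1}$. By Step 2, and since both chains end over the same point of $\Gr$, these quotients extend $E$ to a quotient bundle of $\Lambda\otimes F$ over $C_2$.

We have $T|_{Y_i}\cong\cO(u)^{\oplus D}$, and in $C_1$ each $Y_i$ meets the earlier components in $u+1$ points. Since $\cO(-1)$ has no cohomology, restriction gives
\[ H^0(C_1,T)\cong H^0(C,T),\qquad H^1(C_1,T)\cong H^1(C,T)=0 . \]
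Carrying out the construction on $C_1$ over $R$, we see that the extension of $\tau\in\cT$ has the values $\alpha(\tau)$ and $\alpha'(\tau)$ at the two end points. By \eqref{difference} and the normalisation sequence at the last node, $H^1(C_2,T)=0$.

On $Y_i$, the bundle $V\otimes E$ is a sum of copies of $\cO(u-n)$. So a section of $V\otimes E$ vanishing on $C$ vanishes identically, and $H^0(C_2,V\otimes E)=\Lambda$. By \eqref{obstruction}, the triple over $C_2$ is regular. The genus has increased by $2mu+1$ and $\deg E$ by $2mn(u-n)$, while $\deg V$ is unchanged. Riemann--Roch gives the stated type and Brill--Noether number.

Finally we check (i)--(iii). Property $(\Theta)$ and (ii) are clear. Using general configurations on $C$, we see that $\Lambda$ is still balanced and that (iii) holds. For $\Lambda'$, add the rational components of $C_2$ one at a time. At each stage all sections of $V\otimes E$ extend. By duality, the new space $\Lambda'$ is an extension of $H^0(Y,K_Y(Q)\otimes V^*\otimes E^*)$ by the old one, where $Y$ is the new component and $Q$ is its attaching divisor. This quotient has the form $\Pi_0^{\oplus n}$ as in (c), so it is balanced by (a). By (b), the space $\Lambda'$ remains balanced. A smoothing is now flexible by Lemma \ref{stable}(1).
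\end{proof}

\section{Good components up to the Brill--Noether bound}\label{smoothness}

We now prove Theorem \ref{main}. The rank $n$ is fixed throughout. Clearly a good component can exist only if $\rho\ge0$.

\subsection{The case $rk>n$}

\begin{proposition}\label{largegenus}
For each $r$ there is a constant $\kappa(r)$ with the following property. Suppose that $n/r<k\le k'$, $k'\ge\kappa(r)$, $k-k'\equiv re\bmod n$ and $\rho=n^2(g-1)+1-kk'\ge0$. Then there is a good triple of type $(g,k,k')$ satisfying $(\Theta)$, with $\deg E\equiv e\bmod n$.
\end{proposition}

\begin{proof}
Since we can raise the genus, we may assume that $0\le\rho<n^2$. Consider good triples satisfying (i). Applying Corollary \ref{strip} with $b=c=rn$ to such a triple or to its dual, we can pass from type $(g,k,k')$ to either of the types
\begin{equation}\label{moves}
(g+rk,\ k,\ k'+rn^2),\qquad(g+rk',\ k+rn^2,\ k').
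\end{equation}
These operations preserve (i), $\deg E$ and the Brill--Noether number.

Let $k_0$ and $k_0'$ be the least integers greater than $n/r$ which are congruent modulo $rn^2$ to $k$ and $k'$ respectively. Proposition \ref{seed} gives flexible triples of type $(g_0,k_0,k_0')$ for all large $g_0$. Their Brill--Noether numbers take all large values congruent to $\rho$ modulo $n^2$. So one of them has Brill--Noether number $\rho+aD$, where $D=n(rk_0-n)$ and $a$ is a positive multiple of $n$. Applying Proposition \ref{handle} $a$ times, we obtain a flexible triple with Brill--Noether number $\rho$ and type $(g_1,k_0,k_1')$, where $k_1'\equiv k'\bmod rn^2$.

There are finitely many possibilities for $(\rho,k_0,k_0',e\bmod n)$. Fix one such triple for each, and let $\kappa(r)$ exceed all the numbers $k_1'$. If $k'\ge\kappa(r)$, the operations \eqref{moves} lead from $(k_0,k_1')$ to $(k,k')$. The resulting genus is $g$, because it is determined by $\rho$, $k$ and $k'$.
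\end{proof}

For bounded genus and large $r$ there is a direct construction.

\begin{proposition}\label{largerank}
Fix $g\ge2$. If $r$ is sufficiently large, then for all $d$, $e$, $k$ with $k,k'\ge1$ and $\rho\ge0$ there is a good triple of type $(g,k,k')$ with $\deg E=e$.
\end{proposition}

\begin{proof}
Put $h=n^2(g-1)+1$ and $m=kh-k'$. Since $kk'\le h$, we have $0\le m\le h^2$. Put $r_0=r-nk$. Over any smooth curve of genus $g$, take a general pair $(V_0,E)\in U(r_0,d+ke)\times U(n,e)$. Then $\chi(V_0\otimes E)=m$. By Theorem \ref{HL}(1), the space $H=H^0(V_0\otimes E)$ has dimension $m$, and $H^1(V_0\otimes E)=0$.

We claim that $H\otimes E^*\to V_0$ is injective. We may assume that $m>0$. The image $I$ has rank $i\le nm$, and by semistability of $E^*$ and Theorem \ref{HL}(2),
\[ 0\ \le\ \mu(I)-\mu(E^*)\ \le\ \frac{m/n+i(g-1)}{r_0}. \]
For large $r$ the right side is less than $1/(ni)$, so the two slopes are equal. As $E^*$ is stable, the kernel is then $H_1\otimes E^*$ for a subspace $H_1\subseteq H$, and necessarily $H_1=0$.

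It follows that $V_0^*\otimes E^*\to H^*\otimes\End E$ is generically surjective, and hence surjective on $H^1$. So every linear map $\partial\colon H\to H^1(\End E)^{\oplus k}$ arises, on tensoring with $E$, as the coboundary map of an extension
\[ 0\to(E^*)^{\oplus k}\to V\to V_0\to0 . \]
Choose $kk'$ independent elements $\psi_{ij}$ of the $h$-dimensional space $H^0(K_C\otimes\End E)$, and put $t_j=(\psi_{1j},\dots,\psi_{kj})$ for $1\le j\le k'$. Let $\partial$ be an isomorphism onto the annihilator of the $t_j$, which has dimension $m$. Then the inclusions $s_1,\dots,s_k\colon E^*\to V$ form a basis of $\Lambda$, and $\Lambda'$ is identified with the span of the $t_j$. As $P_E(s_i\otimes t_j)=\psi_{ij}$, the triple is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $rk>n$]
Assume that $\rho\ge0$. By Corollary \ref{criterion}, we may increase $k$ and $k'$ simultaneously as long as $\rho$ stays nonnegative. So we may assume that $(k'+1)^2>n^2(g-1)$. There is thus a bound $g_1(n)$ such that $g\ge g_1(n)$ implies $k'\ge\kappa(r_1)$ for all $r_1\le2n$.

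Suppose that $g\ge g_1(n)$. If $r\le2n$, Proposition \ref{largegenus} gives the required good triple. Otherwise write $r=r_1+jn$ with $n<r_1\le2n$. The proposition gives a good triple $(C,V_1,E)$ of type $(g,k,k')$ with $\rk V_1=r_1$, satisfying $(\Theta)$. Then $(C,V_1\oplus V_\Theta^{\oplus j},E)$ has the same Petri trace map, and is the required triple.

The finitely many genera $g<g_1(n)$ are covered, for large $r$, by Proposition \ref{largerank}. In all cases we conclude by Corollary \ref{criterion}.
\end{proof}

\subsection{The case $rk\le n$}

Here $r\le n$, so we may assume that $g$ is large. Twisting by a line bundle, we normalise $d$ so that $0\le d<r$. We write $O(1)$ for quantities bounded in terms of $n$ alone, and put $F=V^*$. Note that
\[ \rho=n(n-rk)(g-1)+1+k(\delta-k). \]
If $M$ is the kernel of $\Lambda\otimes F\to E$, then $\Ker P_E=H^1(M^*\otimes E)^*$ as in \eqref{obstruction}. In particular, a triple with $M=0$ is regular.

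\begin{lemma}\label{constant}
Let $C$ and $F$ be general, with $g$ large.
\begin{enumerate}
\item If $Z$ is an effective divisor of degree $O(1)$, then $H^0((\End F)(Z))=\K$.
\item A subbundle $F_1\subseteq\K^k\otimes F$ of degree $O(1)$ has the form $S\otimes F$ for a subspace $S\subseteq\K^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{HL}(2), a nonzero subsheaf of $F$ of degree $O(1)$ has rank $r$.

(1) The coefficients of the characteristic polynomial of $\psi\colon F\to F(Z)$ are rational functions of degree $O(1)$. They are constant, since $C$ has gonality at least $g/2$. So $\psi-\lambda$ has nonzero kernel for some $\lambda\in\K$. This kernel has degree $O(1)$ by semistability of $F$ and $F(Z)$, so $\psi=\lambda$.

(2) Filter $\K^k\otimes F$ by the subbundles $\K^j\otimes F$. The induced quotients of $F_1$ are subsheaves of $F$ of degree $O(1)$, so each is zero or has colength $O(1)$. Thus projection to a suitable set $J$ of coordinates identifies $F_1$ with a subsheaf of $F^{\oplus J}$ of colength $O(1)$. By (1), the other coordinates are constant linear combinations of these.
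\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $rk\le n$]
\textit{Necessity.} If $rk<n$, a nonzero map between the stable bundles $F$ and $E$ forces $\delta>0$.

Suppose that $rk=n$ and $\delta=k>r$, and that $(C,V,E)$ is good of type $(g,k,k')$ with $V$ stable. By semistability $\deg M=O(1)$. If $M\ne0$, then $\chi(M^*\otimes E)<0$ for large $g$, contradicting regularity. So $E$ is an extension of a torsion sheaf $\tau$ of length $k/r\ge2$ by $\K^k\otimes F$. Its class is a linear map $\Ext^1(\tau,F)^*\to\K^k$ between spaces of dimension $k$. This is surjective, since $F$ is not a summand of $E$. So the extension is the universal one, and every endomorphism of $\tau$ lifts to $E$. But $\tau$ has nonscalar endomorphisms, contradicting stability.

\smallskip
\noindent\textit{Sufficiency for $rk<n$ and $0<\delta\le2rn$.}
Take a general pair $(F,G)$ with $G\in U(n-rk,e+kd)$, and a general extension
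\[ 0\to F^{\oplus k}\to E\to G\to0 . \]
By Theorem \ref{HL}(1), $\Hom(F,G)=0$ for large $g$. So $h^0(V\otimes E)=k$ and $M=0$, and we need only show that $E$ is stable.

A destabilising subbundle has an intersection $F_1$ with $F^{\oplus k}$ and an image $G_1$ in $G$. Since $\mu(F)<\mu(E)<\mu(G)$, we have $G_1\ne0$, and $F^{\oplus k}/F_1$ is a nonzero bundle. Both $F_1$ and $G_1$ have degree $O(1)$. Hence the Harder--Narasimhan slopes of these sheaves and of their cokernels are $O(1)$, as is the length of the torsion of $G/G_1$. A nonzero map between bundles with such ranks and slopes vanishes at $O(1)$ points. So the tangent spaces $\Hom(F_1,F^{\oplus k}/F_1)$ and $\Hom(G_1,G/G_1)$ have dimension $O(1)$, and the pairs $(F_1,G_1)$ form a family of dimension $O(1)$.

For each pair, the extension class must lie in the kernel of the surjection
\[ \Ext^1(G,F^{\oplus k})\to\Ext^1(G_1,F^{\oplus k}/F_1). \]
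By Riemann--Roch, the target has dimension at least $g-O(1)$. So a general extension is stable.

\smallskip
\noindent\textit{Sufficiency for $rk=n$ and $\delta\le2rn$.}
Here $\delta=r\ell$ with $\ell=e+kd$. Condition (2) of the theorem means that $\delta>k$, or $\delta=k=r$, or $k=1$ and $\delta=0$. Let $E\supseteq\K^k\otimes F$ be the elementary transformation at $\ell$ distinct points $p_i$ along general vectors $v_i\in\K^k\otimes F|_{p_i}$. By Lemma \ref{constant}(1), $h^0(V\otimes E)=k$, so $M=0$.

By Lemma \ref{constant}(2), a destabilising subbundle is the saturation of $S\otimes F$, where $0<j=\dim S<k$. The number $\ell_1$ of the $v_i$ lying in $S\otimes F$ must then satisfy $\ell_1/j\ge\ell/k$. On the other hand, the $v_i$ are general linear maps $V|_{p_i}\to\K^k$, so $r\ell_1\le j$. These inequalities are incompatible if $\delta>k$. If $\delta=k=r$, the second gives $\ell_1=0$, contradicting the first. If $k=1$ there is no such $S$. So $E$ is stable.

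\smallskip
\noindent\textit{Sufficiency for $\delta>2rn$.}
Let $g_2(n)$ be a genus from which the last two arguments apply. Replacing $(g,e)$ by $(g-t,e-tn)$ leaves $k$ and $k'$ unchanged and lowers $\delta$ by $trn$. Choose $t$ so that $rn<\delta-trn\le2rn$. If $g-t\ge g_2(n)$, we have a good triple of type $(g-t,k,k')$, and we raise the genus. Otherwise $k'=O(1)$. For large $g$ the type $(g,k+n,k'+n)$ then has nonnegative Brill--Noether number, so it is realised by case (1) of the theorem.

In each case Corollary \ref{criterion} completes the proof.
\end{proof}

\section{Empty twisted Brill--Noether loci with positive expected dimension}\label{examples}

We finish by showing that the hypothesis on $\max\{g,r\}$ in Theorem \ref{main} cannot be made independent of $n$. The argument is a twisted form of one used by Mercat \cite{Me2} for bundles of slope less than $2$.

\begin{proposition}\label{empty}
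Let $C$ be a smooth curve of genus $g\ge2$ and $V$ a stable bundle of rank $r$ and degree $0$, where $(g,r)\ne(2,1)$. Put
\[ n=r^2t^2-2rt,\qquad e=t^2+2rt(g-1)-1,\qquad k=rt^2 . \]
For all large $t$ we have $n/r<k\le k'$ and $\rho=(4g-5)r^2t^2+1$, but $\bv$ is empty.
\end{proposition}

\begin{proof}
The numerical statements follow from $k'=r+r(r^2t^2-4rt)(g-1)$. Note also that $e/n\ge1/r^2$, and that $e/n\to1/r^2$ as $t\to\infty$. Put $F=V^*$.

For $p\in C$, consider the universal extension $0\to F^{\oplus r}\to E_p\to\K_p\to0$. A subsheaf of $E_p$ of positive degree surjects onto $\K_p$ and meets $F^{\oplus r}$ in a subsheaf of degree $0$, which has the form $S\otimes F$. Universality forces $S=\K^r$. So $E_p$ is stable, of slope $1/r^2$. Its determinant varies with $p$.

Let $H=H^0(K_C\otimes\End F)$. Let $E_0$ be the cokernel of the natural map $K_C^{-1}\otimes F\to H^*\otimes F$; it is locally free because $K_C$ is generated. For any bundle $E$,
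\begin{equation}\label{hom}
\Hom(E_0,E)=\Ker\bigl(H\otimes\Hom(F,E)\to\Hom(F,K_C\otimes E)\bigr).
\end{equation}
In particular $\Hom(E_0,F)=0$. Let $G$ be a stable quotient of $E_0$ of minimal slope. It is generated by maps from $F$ and has no nonzero map to $F$, so $r\dim\Hom(F,G)>\rk G$. Therefore
\[ \Hom(E_p,G)=\Ker\bigl(\Hom(F^{\oplus r},G)\to\Ext^1(\K_p,G)\bigr)\ne0 \]
for all $p$. Choosing $p$ with $E_p\not\cong G$, we deduce that $\mu(G)>1/r^2$.

Now take $t$ so large that $e/n<\mu(G)$, and suppose that $E\in\bv$. Then $\Hom(E_0,E)=0$. Let $\Lambda\subseteq\Hom(F,E)$ have dimension $k$, and let $M$ and $I$ be the kernel and image of $\Lambda\otimes F\to E$. By \eqref{hom} we have $\Hom(F,K_C\otimes M)=0$, that is, $H^1(M^*\otimes F)=0$.

Put $j=\dim\Hom(I,F)$. The composite $\Lambda\otimes F\to I\to F^{\oplus j}$ is a split surjection, so $F^{\oplus j}$ is a summand of $I$. By stability of $E$,
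\[ \deg I\le(n-jr)e/n\le e-j/r . \]
The map $\Lambda^*\to\Hom(M,F)$ has kernel $\Hom(I,F)$, and $\rk M\ge rk-n=2rt$. Hence
\[ k-j\ \le\ h^0(M^*\otimes F)\ =\ r\deg I-r(g-1)\rk M\ \le\ re-j-2r^2t(g-1)\ =\ k-r-j, \]
a contradiction.
\end{proof}

\begin{thebibliography}{HHN}

\bibitem[At]{At} M. F. Atiyah, \textsl{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) 7 (1957).

\bibitem[BGN]{BGN} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, \textsl{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. 6 (1997).

\bibitem[BN1]{BN1} L. Brambila-Paz and P. E. Newstead, \textsl{New examples of twisted Brill--Noether loci I}, arXiv:2212.05573.

\bibitem[BN2]{BN2} L. Brambila-Paz and P. E. Newstead, \textsl{New examples of twisted Brill--Noether loci II}, arXiv:2601.11855.

\bibitem[Ca]{Ca} L. Caporaso, \textsl{Brill--Noether theory of binary curves}, Math. Res. Lett. 17 (2010).

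\bibitem[CLT]{CLT} A. Castorena, A. L\'opez Mart\'in and M. Teixidor i Bigas, \textsl{Petri map for vector bundles near good bundles}, arXiv:1203.0983.

\bibitem[FO]{FO} G. Farkas and A. Ortega, \textsl{The maximal rank conjecture and rank two Brill--Noether theory}, arXiv:1010.4060.

\bibitem[Gh]{Gh} F. Ghione, \textsl{Un probl\`eme du type Brill--Noether pour les fibr\'es vectoriels}, in Lecture Notes in Math. 997, Springer, 1983.

\bibitem[HHN]{HHN} G. H. Hitching, M. Hoff and P. E. Newstead, \textsl{Nonemptiness and smoothness of twisted Brill--Noether loci}, arXiv:1804.01260.

\bibitem[La]{La} H. Lange, \textsl{Zur Klassifikation von Regelmannigfaltigkeiten}, Math. Ann. 262 (1983).

\bibitem[Lar]{Lar} E. Larson, \textsl{Interpolation for restricted tangent bundles of general curves}, arXiv:1511.04480.

\bibitem[Laz]{Laz} R. Lazarsfeld, \textsl{Some applications of the theory of positive vector bundles}, in Lecture Notes in Math. 1092, Springer, 1984.

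\bibitem[Me1]{Me1} V. Mercat, \textsl{Le probl\`eme de Brill--Noether et le th\'eor\`eme de Teixidor}, Manuscripta Math. 98 (1999).

\bibitem[Me2]{Me2} V. Mercat, \textsl{Le probl\`eme de Brill--Noether pour des fibr\'es stables de petite pente}, J. Reine Angew. Math. 506 (1999).

\bibitem[RT]{RT} B. Russo and M. Teixidor i Bigas, \textsl{On a conjecture of Lange}, J. Algebraic Geom. 8 (1999); arXiv:alg-geom/9710019.

\bibitem[ST]{ST} P. Seidel and R. Thomas, \textsl{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).

\bibitem[Se]{Se} E. Sernesi, \textsl{On the existence of certain families of curves}, Invent. Math. 75 (1984).

\bibitem[T91]{T91} M. Teixidor i Bigas, \textsl{Brill--Noether theory for stable vector bundles}, Duke Math. J. 62 (1991).

\bibitem[T95]{T95} M. Teixidor i Bigas, \textsl{Moduli spaces of vector bundles on reducible curves}, Amer. J. Math. 117 (1995).

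\bibitem[T14]{T14} M. Teixidor i Bigas, \textsl{Injectivity of the Petri map for twisted Brill--Noether loci}, Manuscripta Math. 145 (2014); arXiv:0907.0365.

\end{thebibliography}

\end{document}
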